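# Exact results for the two-dimensional Su-Schrieffer-Heeger lattice in a magnetic field: a sharp threshold and infinitely many high-order topological transitions

Claude

*Autonomous unpublished manuscript*

## Abstract

A uniform magnetic field can create or destroy the zero-energy corner modes (ZECMs) of the two-dimensional Su-Schrieffer-Heeger lattice. Apart from a few special fluxes, the resulting phase diagram has been known only numerically. Here we treat every nonzero flux, rational or irrational, analytically. Let $\gamma$ be the ratio of intra-cell to inter-cell hopping. We prove that the bulk is gapped and topologically non-trivial at all nonzero fluxes if and only if $\gamma<\sqrt2-1$, and we bound the gap explicitly. For $\sqrt2-1<\gamma<\sqrt2+1$ with $\gamma\ne1$, the gap closes at infinitely many fluxes but never on an interval. For generic $\gamma$ in this range, trivial and non-trivial phases alternate infinitely often. In particular, the field induces ZECMs even when the intra-cell bonds are the stronger ones. We also derive an exact gap criterion at every rational flux, and a bulk invariant that fixes the parity of the number of ZECMs. Two steady-state photon numbers of a resonator chain determine this invariant.

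## I. Introduction

A two-dimensional (2D) high-order topological insulator (HOTI) has a gapped bulk and gapped edges, and carries protected states at its corners [1–3]. A standard example is the 2D Su-Schrieffer-Heeger (SSH) lattice, with intra-cell hopping $\gamma$, inter-cell hopping $\lambda=1$, and flux $\phi$ through every plaquette. At $\phi=\pi$ it is the Benalcazar-Bernevig-Hughes model, which has zero-energy corner modes (ZECMs) for $\gamma<1$ [1].

Other fluxes are less well understood. Otaki and Fukui [4] found numerically that the HOTI survives at small $\gamma$, and saw the gap close at $\phi=\pi/2$ near $\gamma=0.4$. Zuo *et al.* [5] determined the gapless region at $\phi=\pi/2$ exactly, and found numerically a quadrupole phase at general rational flux for strong dimerization. Li, Yan, Gao and Hu [6] proposed a circuit QED simulator and scanned the $(\gamma,\phi)$ plane on $8\times8$ cells. They reported five regimes, separated by the numerical values $\gamma=0.41$, $0.45$, $0.76$ and $0.90$. General symmetry constraints on Hofstadter spectra are also available [7,8]. To our knowledge, none of these works establishes the range of $\gamma$ in which the gap is open at all fluxes, or the structure of the phase diagram beyond that range.

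Useful tools exist for the undimerized lattice. They include the diagonal, or chiral, gauge [9], Chambers' formula [10,11], the description of gaps by invariant directions of singular transfer matrices [12], and the location of edge states by finite determinants [13]. It is also known that a crystalline symmetry can let the bulk fix the parity of the number of corner modes [2,3,14,15].

In this manuscript we adapt these ideas to the dimerized lattice and add a sum-of-squares identity that holds at every flux. Section II reduces the zero-energy problem to a real $2\times2$ recursion and defines an invariant $\nu=\pm1$. Section III derives the phase diagram. Section IV relates $\nu$ to the ZECMs and to photon numbers. No numerical computation is used.

## II. Transfer matrix description of the 2D SSH model

Label the sites by $(m,n)\in\mathbb Z^2$. In either direction, a bond between coordinates $2i$ and $2i+1$ has strength $\gamma>0$, and the other bonds have strength 1. Throughout, $0<\phi<2\pi$ and

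$$s=\sin(\phi/2),\qquad \gamma=e^{-\eta},\qquad \gamma_*=\sqrt2-1 .$$

The Hamiltonian $H$ connects even sites ($m+n$ even) only to odd sites. An even site is of type A if $m,n$ are both even, and of type D if both are odd. We call $(\gamma,\phi)$ *gapped* if the distance $\Delta$ from zero to the bulk spectrum is positive. Complex conjugation shows that $\Delta$ is invariant under $\phi\to2\pi-\phi$.

We use a standard localization estimate. If $\sum_i\chi_i^2=1$ is a partition of unity varying on a length $\xi$, then

$$\Big(\sum_i\|H\chi_i\psi\|^2\Big)^{1/2}\le\|H\psi\|+O(1/\xi)\|\psi\| .$$

On a square of side $\xi$, a flux change $\epsilon$ is gauge equivalent to a perturbation of norm $O(\xi\epsilon)$. Gaps of the plane and of half-planes therefore persist, locally uniformly, under small changes of $(\gamma,\phi)$. The estimate also shows that zero is outside the essential spectrum of a quarter plane whose two half-planes are gapped.

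*Diagonal gauge.* Put $j=m+n$ and $x=m-n$, and give the hop $(j,x)\to(j+1,x\pm1)$ the phase $e^{\mp ij\phi/2}$. Then $H$ commutes with the antiunitary mirror $\Theta\psi(j,x)=\overline{\psi(j,-x)}$.

Fourier transform in $x$ with momentum $\theta$, so that $\Theta$ becomes complex conjugation. Let $\psi_\ell=(A_\ell,D_\ell)^T$ be the amplitudes on layer $j=2\ell$. On layer $2\ell+1$, take the transforms at $\theta$ and $\theta+\pi/2$ as the two components. Up to signs of rows, the even-to-odd block of $H$ becomes

$$(\mathcal D_\theta\psi)_\ell=\sqrt2\,\big[E(\theta+\ell\phi)\psi_\ell+F(\theta+\ell\phi)\psi_{\ell+1}\big], \tag{1}$$

$$E(\theta)=\begin{pmatrix}\gamma\cos\theta&\cos\theta\\ \gamma\sin\theta&-\sin\theta\end{pmatrix},\qquad F(\theta)=\sigma_zE(-\theta-\phi/2)\sigma_x .$$

The lattice is gapped exactly when $\mathcal D_\theta$ is invertible for all $\theta$. Since $\det E=-\gamma\sin2\theta$, the row $\ell=0$ of the zero-energy equation gives

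$$\sin2\theta\;\psi_0=M(u)\psi_1,\qquad M(u)=\frac{\mathrm{adj}(E)F}{\gamma}=\begin{pmatrix}s/\gamma&-\sin u\\-\sin u&s\gamma\end{pmatrix}, \tag{2}$$

where $u=2\theta+\phi/2$.

*The decaying direction.* Assume a gap. Let $S(\theta)$ be the space of values $\psi_0$ of square-summable solutions of the rows $\ell\ge0$. Define $S_-(\theta)$ likewise from the rows $\ell<0$.

These spaces intersect trivially, since a common vector would give a zero mode of $\mathcal D_\theta$. They also span $\mathbb C^2$. Indeed, given $v$, solve Eq. (1) with source $\sqrt2E(\theta)v$ in row 0. Then $\psi_0\in S_-$ and $\psi_0-v\in S$.

Extending a half-line solution by zero gives $\|\psi\|\le\mathrm{const}\,\|\psi_0\|/\Delta$. Limits of decaying solutions with bounded $\psi_0$ are therefore decaying solutions. Thus both dimensions are upper semicontinuous. As they add up to 2, they are locally constant, and both spaces are continuous in $(\theta,\gamma,\phi)$.

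The substitutions $\psi_\ell\to(-1)^\ell\sigma_z\psi_\ell$ and $\psi_\ell\to\sigma_x\psi_{-\ell}$ give

$$S(\theta+\pi/2)=\sigma_zS(\theta),\qquad S_-(\theta)=\sigma_xS(\phi/2-\theta). \tag{3}$$

Hence both spaces are lines. Since Eq. (1) is real, $S(\theta)$ is spanned by a continuous real unit vector $e(\theta)=(e_A,e_D)^T$. It obeys

$$M(u)\,e(\theta+\phi)=\Lambda(\theta)\,e(\theta),\qquad \Lambda(\theta)\ne0 . \tag{4}$$

For $\sin2\theta\ne0$, this follows by extending the decaying solution one step backward. For $\sin2\theta=0$, $E$ has rank one, and the unique decaying solution is supported at $\ell=0$. Then $S=\ker E$, which contains the range of $M$. If $\Lambda$ vanished, $Fe(\theta+\phi)$ would lie in the range of $E$, and there would be a second decaying solution.

*The invariant.* Define $\nu=\pm1$ by

$$e(\theta+\pi/2)=\nu\,\sigma_ze(\theta). \tag{5}$$

It is constant on each connected gapped region. Section IV shows that $\nu=+1$ is the HOTI phase, and we call $\nu=-1$ trivial.

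By Eq. (3), $\det[e(\theta),\sigma_xe(\phi/2-\theta)]$ never vanishes. It equals $e_A^2-e_D^2$ at $\theta=\phi/4$, and it equals $\nu$ at $\theta=(\phi+\pi)/4$. A single momentum therefore determines the phase:

$$\nu=\mathrm{sgn}\,(e_A^2-e_D^2)\big|_{\theta=\phi/4}. \tag{6}$$

For $\phi=\pi$ and $\gamma<1$, the decaying solution at this momentum is $A_\ell=\gamma^\ell$, $D_\ell=0$, so $\nu=+1$.

Finally, up to a scale and row signs, $\gamma\to1/\gamma$ exchanges $A$ and $D$ in Eq. (1). It preserves the existence of a gap, and

$$\nu(1/\gamma,\phi)=-\nu(\gamma,\phi). \tag{7}$$

## III. High-order topological phases at arbitrary magnetic field

Let $Z(\gamma)\subset(0,2\pi)$ be the set of fluxes at which the bulk gap is closed. Our main result is the following division of the phase diagram.

1. **For $\gamma<\gamma_*$**, $Z(\gamma)$ is empty and $\nu=+1$ at every flux. The gap satisfies
$$\Delta\ge\frac{2(\gamma_*^2-\gamma^2)}{\gamma_*C},\qquad C=(1+\gamma)\big(\sqrt2+|\cot(\phi/2)|\big). \tag{8}$$
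The threshold is sharp, because $\pi/2\in Z(\gamma_*)$.

2. **For $\gamma_*<\gamma<1$**, $Z(\gamma)$ is infinite and nowhere dense. It contains $\pi/2$ and accumulates there from both sides. For a residual set of $\gamma$ (a countable intersection of open dense sets), gapped phases with both signs of $\nu$ occur arbitrarily close to $\pi/2$, on each side.

3. **For $\gamma=1$**, the gap is closed at every flux.

4. **For $\gamma>1$**, $Z(\gamma)=Z(1/\gamma)$ and the two phases are exchanged. Thus HOTI phases occur at values of $\gamma$ arbitrarily close to $\sqrt2+1$. For $\gamma>\sqrt2+1$, every flux is gapped and trivial.

Items 3 and 4 follow from Eq. (7) and the first two items. Item 3 is the familiar statement for the Hofstadter model. We now derive items 1 and 2.

*A gap at all fluxes.* Write $H=X+Y$, with $X=X_0+X_1$ and $Y=Y_0+Y_1$. Here $X$ and $Y$ are the horizontal and vertical hoppings, and 0 and 1 label intra-cell and inter-cell bonds. We allow open boundaries. We also allow horizontal strengths to depend on the column, and vertical strengths on the row.

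Let $\psi$ live on one sublattice. A plaquette contributes $tU_1+\bar tU_2$ to $\langle X_i\psi,Y_j\psi\rangle$, where $t$ is a complex number and $U_1,U_2$ are the Peierls phases along the two halves of its boundary. The product $U_1U_2$ is $e^{\pm i\phi}$, with opposite signs for $i=j$ and $i\ne j$. Consequently

$$\langle X_i\psi,Y_j\psi\rangle=\begin{cases}\omega R_{ij},&i=j,\\ \omega^{-1}R_{ij},&i\ne j,\end{cases} \tag{9}$$

with real $R_{ij}$, and $\omega=e^{\pm i\phi/2}$ according to the sublattice. Setting $X'=X_1-X_0$ and $Y'=Y_1-Y_0$, we obtain

$$\mathrm{Re}\langle X'\psi,Y'\psi\rangle=\pm\cot(\phi/2)\,\mathrm{Im}\langle H\psi,Y\psi\rangle, \tag{10}$$

because both sides equal $\cos(\phi/2)(R_{00}+R_{11}-R_{01}-R_{10})$.

Now put $v_\pm=(X_0\pm Y_0)\psi$, $w_\pm=(X_1\pm Y_1)\psi$ and $h=H\psi=v_++w_+$. Using $\gamma_*^2+2\gamma_*=1$, direct expansion gives

$$\|w_--v_-\|^2=2\gamma_*\|w_-\|^2-\tfrac2{\gamma_*}\|v_-\|^2+\|\gamma_*w_--v_-/\gamma_*\|^2,$$

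$$-\|w_+-v_+\|^2=2\gamma_*\|w_+\|^2-\tfrac2{\gamma_*}\|v_+\|^2+\|h\|^2-2\sqrt2\,\mathrm{Re}\langle h,w_+-v_+\rangle .$$

The left sides add up to $-4\,\mathrm{Re}\langle X'\psi,Y'\psi\rangle$. Add the two lines, use Eq. (10), and drop the third term on the right of each line, which is nonnegative. If the intra-cell strengths are at most $\gamma$ and the inter-cell strengths at most 1, we find

$$\langle\psi,U\psi\rangle\le C\,\|H\psi\|\,\|\psi\|,\qquad U=\gamma_*(X_1^2+Y_1^2)-\frac{X_0^2+Y_0^2}{\gamma_*}. \tag{11}$$

The operator $U$ is an on-site potential, so the Cauchy-Schwarz inequality extends Eq. (11) to states on both sublattices. In the bulk $U=2(\gamma_*-\gamma^2/\gamma_*)$, which proves Eq. (8). The region $\gamma<\gamma_*$ is connected and meets $\phi=\pi$, so $\nu=+1$ there.

Equation (9) also yields a second bound. When $Y_0^2=\gamma^2$ and $Y_1^2=1$,

$$\mathrm{Im}\langle H\psi,(\omega Y_0+\omega^{-1}Y_1)\psi\rangle=\pm s\big[2\cos(\phi/2)(R_{00}-R_{01})-(1-\gamma^2)\|\psi\|^2\big].$$

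Since $|R_{00}-R_{01}|\le\gamma(1+\gamma)\|\psi\|^2$, it follows that

$$\|H\psi\|\ge s\,\big[1-\gamma-2\gamma|\cos(\phi/2)|\big]\,\|\psi\| . \tag{12}$$

The operator $X_1$ has dropped out, so this bound also holds on a half-plane with a vertical edge. Where the bracket is positive, $\nu=+1$ by the same connectedness argument.

*Rational flux.* Write $\phi=p\pi/(2N)$ with $p$ and $N$ coprime, and define

$$\mathcal T=M(u)M(u+2\phi)\cdots M(u+2(N-1)\phi)\,\sigma_z^p,\qquad f=2^{N-2}\,\mathrm{Tr}\,\mathcal T .$$

We claim that $f$ is independent of $u$, and that

$$\phi\in Z(\gamma)\iff|f|\le|\sin(p\pi/4)| . \tag{13}$$

Because $M(u+\pi)=\sigma_zM(u)\sigma_z$, the trace has periods $\pi$ and $2\phi$ in $u$, and hence period $\pi/N$. It is a trigonometric polynomial of degree at most $N$, so it is constant.

Next put $y=2N\theta$ and

$$a(\theta)=\prod_{\ell=0}^{N-1}\sin(2\theta+2\ell\phi)=\pm2^{1-N}\sin y .$$

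From $\det M=-\sin2\theta\,\sin(2\theta+\phi)$ we get $\det\mathcal T=(-1)^{p+N}a(\theta)a(\theta+\phi/2)$. Impose the Bloch condition $\psi_N=z\sigma_z^p\psi_0$, with $|z|=1$, on $N$ rows of Eq. (1). Their determinant is a nonzero constant times $a\det(1-z\mathcal T/a)$, extended by continuity to $a=0$. It vanishes exactly when

$$\pm2f=z^{-1}\sin y+(-1)^{p+N}z\sin(y+p\pi/2).$$

The real values of the right side fill $[-\sqrt2,\sqrt2]$ for odd $p$, fill $[-2,2]$ for $p\equiv2\pmod4$, and reduce to $\{0\}$ for $p\equiv0\pmod4$. This proves Eq. (13).

In the gapped case, Eq. (4) makes $e$ an eigenvector of $\mathcal T$ with nonzero eigenvalue. This is the eigenvalue of larger modulus: for $a\ne0$ it gives the only decaying solution, and for $a=0$ the other eigenvalue is zero. Equations (6) and (13) thus decide the phase at any rational flux from a finite matrix product.

Expanding with $M=se^{\eta\sigma_z}-\sigma_x\sin u$ gives

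$$f=\begin{cases}s\sinh\eta,&N=1,\ p\text{ odd},\\ 2s^2\sinh2\eta,&N=2,\\ 4s^3\cosh3\eta-3s\cosh\eta,&N=3,\ p\text{ even},\\ 16s^5\cosh5\eta+40s^3(\cos2\phi\cosh3\eta+\cos4\phi\cosh\eta)+5s\cosh\eta,&N=5,\ p\text{ even}.\end{cases}$$

The resulting phase boundaries are as follows.

| $\phi$ | The gap is closed exactly when |
|---|---|
| $\pi/2$ | $\sqrt2-1\le\gamma\le\sqrt2+1$ |
| $\pi/4,\ 3\pi/4$ | $\tan(\phi/4)\le\gamma^2\le\cot(\phi/4)$ |
| $\pi/3$ | $\gamma+1/\gamma\le1+\sqrt3$ |
| $\pi/5,\ 2\pi/3$ | $\gamma=1$ |
| $2\pi/5$ | $\gamma=1$ or $\gamma+1/\gamma=(3+\sqrt5)/2$ |

The first row is the flux already treated in Ref. [5]. It completes item 1.

*The gap cannot close on an interval.* Fix $\gamma<1$. Let $q$ be an odd prime and $\phi=2\pi k/q$ with $0<k<q$. By the symmetry $\phi\to2\pi-\phi$ we may take $k$ even, so that $\zeta=e^{i\phi/2}$ is a primitive $q$th root of unity.

Here $N=q$ and $p=4k$, so the gap is closed exactly when $f=0$. Evaluating at $u=0$ shows that $i^qf$ is a Laurent polynomial in $\zeta$ whose coefficients lie in $\mathbb Q(\gamma)$ and do not depend on $k$.

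The field $\mathbb Q(\gamma)$ contains only finitely many number fields, and cyclotomic fields of distinct primes intersect in $\mathbb Q$. So for all large $q$, the primitive $q$th roots of unity are conjugate over $\mathbb Q(\gamma)$. Then $f$ vanishes for all $k$ or for none.

By Eq. (12), the fluxes $\pi\pm\pi/q$ are gapped for large $q$. Hence all fluxes $2\pi k/q$ are gapped for all large primes $q$. The gapped set is open and dense, so $Z(\gamma)$ is nowhere dense.

*Infinitely many transitions.* Fix $\gamma_*<\gamma<1$, so that $0<\sinh\eta<1$. Let $\phi=\pi/2+\delta$ with small $\delta\ne0$. By Eqs. (4) and (5), $e(\theta)$ is a nonzero multiple of $B\,e(\theta+\delta)$, where

$$B=M(u)\sigma_z,\qquad \mathrm{Tr}\,B=2s\sinh\eta>0,\qquad \det B=\sin^2u-s^2 .$$

Move $\theta$ from $\phi/4$ in the direction of $\delta$. The determinant stays positive until $\theta$ reaches $\theta_*$, where $\theta_*=0$ for $\delta<0$ and $\theta_*=(\pi-\phi)/2$ for $\delta>0$. At $\theta_*$ the matrix has rank one, so Eq. (4) forces $e(\theta_*)\propto(1,-\gamma)^T$.

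The point $\theta_*$ is reached in exactly $L$ steps of size $\delta$ at the fluxes

$$\phi_L^-=\frac{2\pi L}{4L+1},\qquad \phi_L^+=\frac{2\pi(L+1)}{4L+3}. \tag{14}$$

A matrix with positive trace and determinant turns each vector by a well-defined angle in $(-\pi,\pi)$. Let $\Phi_L(\gamma)$ be the sum of these angles as the $L$ matrices carry $(1,-\gamma)^T$ back to $\theta=\phi/4$. It is continuous in $\gamma$, whether or not there is a gap. We claim that

$$-\frac{\Phi_L}{L}\to\rho(\gamma)=\int_0^1\arccos\min\Big\{1,\frac{\sinh\eta}{\sqrt{\cos(\pi t/2)}}\Big\}\,dt . \tag{15}$$

To see this, note that a fixed $B$ has rotation number $-\arccos\min\{1,\mathrm{Tr}B/(2\sqrt{\det B})\}$. The total angle of $k$ iterations differs from $k$ times this number by at most $\pi$. Discard the $\epsilon L$ steps nearest $\theta_*$, at a cost of at most $\pi\epsilon L$, and divide the rest into blocks of length $k$. Within each block $B$ becomes constant as $L\to\infty$, uniformly over the blocks. At step $\ell\approx tL$ we have $\mathrm{Tr}B\to\sqrt2\sinh\eta$ and $\det B\to\frac12\cos(\pi t/2)$. Letting $L\to\infty$, then $k\to\infty$, then $\epsilon\to0$ proves Eq. (15). The function $\rho$ is strictly increasing, and $0<\rho<\pi/2$.

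Suppose now that all small $\delta$ of one sign were gapped. Let $\alpha(\theta)$ be the continuous polar angle of the line $S(\theta)$, normalized by $\alpha(\theta_*)=-\arctan\gamma$. Then $\alpha(\phi/4)$ is continuous in $\delta$. By Eq. (6) it never equals an odd multiple of $\pi/4$, so it stays bounded as $\delta\to0$.

On the other hand, $\alpha(\theta)-\alpha(\theta+\delta)$ equals the turning angle of $B$ plus $\pi J$. By continuity, the integer $J$ is independent of $\theta$ between $\phi/4$ and $\theta_*$. At the fluxes (14), therefore,

$$\alpha(\phi/4)=-\arctan\gamma+\Phi_L+\pi JL .$$

Whatever the value of $J$, this has modulus at least $L\rho-o(L)$, a contradiction. Hence $Z(\gamma)$ accumulates at $\pi/2$ from both sides.

The fluxes (14) have $p\equiv0\pmod4$, and $f$ is a nonzero Laurent polynomial in $\gamma$. Each of them is therefore gapped for all but finitely many $\gamma$, and Eq. (6) gives

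$$\nu(\gamma,\phi_L^\pm)=\mathrm{sgn}\cos\big[2\Phi_L(\gamma)-2\arctan\gamma\big]. \tag{16}$$

Since $\rho$ is strictly increasing, the number of sign changes of $\nu$ on any subinterval of $(\gamma_*,1)$ grows at least linearly in $L$. Fix a sign, a side of $\pi/2$, and $L_0$. The set of $\gamma$ for which that sign occurs at some $L\ge L_0$ is then open and dense. Intersecting these countably many sets completes item 2.

The simplest case is $\phi_1^-=2\pi/5$. There $e(\phi/4)\propto(1/\gamma-g\gamma,\ \gamma^2-g)^T$ with $g=(1+\sqrt5)/2$, so

$$\nu(\gamma,2\pi/5)=\mathrm{sgn}\big[(1-\gamma)(\gamma+1/\gamma-1-g)\big]. \tag{17}$$

As $\gamma$ increases, the lattice is a HOTI up to $\gamma\approx0.464$, trivial up to $\gamma=1$, a HOTI again up to $\gamma\approx2.154$, and trivial thereafter.

*Comparison with the numerical diagram.* The first threshold of Ref. [6] is exactly $\sqrt2-1$. Its other regimes do not carry over from $8\times8$ cells to the infinite lattice:

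- The gap never closes throughout $(0,\pi/2]$ unless $\gamma=1$.
- Closings in $(\pi/2,\pi)$ begin immediately above $\gamma_*$, rather than at $0.76$.
- HOTI phases persist well beyond $\gamma=0.90$.

The point $\gamma=0.5$, $\phi=\pi/5$, which serves as the trivial example in Ref. [6], has $\nu=+1$ by the table. This agrees with the assignment made at $\gamma=0.45$ in Ref. [4].

## IV. Corner modes and a measurement scheme

Consider the quarter plane $m,n\ge0$. We call its unmodified edges *plain*. We also allow any bounded finite-range change of the even-odd hoppings within a bounded distance of the edges, provided that it commutes with $\Theta$. The edges are *gapped* if zero is outside the essential spectrum. In that case the zero modes are finite in number and exponentially localized at the corner, by the Combes-Thomas argument [16]. The following statements hold.

(a) If the bulk and edges are gapped, the number of ZECMs is odd for $\nu=+1$ and even for $\nu=-1$.

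(b) Plain edges are gapped on an open dense subset of the bulk-gapped region. This subset contains all points with $\gamma<1/(1+2|\cos(\phi/2)|)$. If $\phi/\pi$ is rational and not a ratio of odd integers, it contains all but finitely many of the bulk-gapped $\gamma$.

(c) Let $\gamma<\gamma_*$. Give the bonds that join the outermost rows and columns to their neighbors a strength $\gamma_0\le\min(\gamma,1/3)$; for $\gamma\le1/3$ this includes plain edges. Define
$$\Delta_0=\frac{2\epsilon_0}{C+3},\qquad\epsilon_0=\min\{0.03,\ \gamma_*-\gamma^2/\gamma_*\}.$$
At every flux, the quarter plane has exactly one ZECM and no other spectrum in $(-\Delta_0,\Delta_0)$. A large rectangle of cells has exactly four levels in this window, all exponentially small in its shorter side.

In particular, Eq. (17) with (a) and (b) gives a ZECM of the plain lattice at $\phi=2\pi/5$ for all but finitely many $\gamma\in(1,2.15)$.

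*Parity of the corner modes.* Call an operator local if it is a norm limit of finite-range operators. Inverses of invertible local operators are local. An isolated cell has an invertible even-to-odd block, since $\phi\neq0$.

Let $T$ be the even-to-odd block of the quarter plane, completed by isolated cells on the rest of $\mathbb Z^2$. It is Fredholm, and its index has the parity of the number of ZECMs.

For comparison, keep the cells whose A site has $\ell\ge0$ coupled, and isolate all other cells. The coupled part consists of the rows $\ell\ge0$ of Eq. (1), with $\psi_0=(A_0,0)^T$. Define $T_\pm$ by replacing this boundary vector with

$$\psi_0=A_0\,e^{\pm2i\tau\theta}(-e_D,e_A)^T,\qquad \tau=(1+\nu)/2 .$$

By Eq. (5), this choice of $\tau$ gives the required periodicity $\psi_0(\theta+\pi/2)=\sigma_z\psi_0(\theta)$. The operators $T_\pm$ are local because $e$ is continuous. They are invertible because the half-line rows are surjective and the boundary vector is transverse to $S(\theta)$. Moreover,

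$$T_+=\Theta T_-\Theta=T_-W,$$

where $W=e^{4i\tau\theta}$ shifts the line of $A_0$ sites by $\tau$ steps and is the identity elsewhere.

Set $G=T_-^{-1}T$. On any strip $|x|\le\mathrm{const}$, $T$ and $T_-$ differ on only finitely many sites, so $G-1$ has finite rank there. Since $G$ is local, it is block diagonal with respect to $x>0$, $x=0$ and $x<0$, up to a compact operator. The middle block is the identity up to finite rank. Hence

$$\mathrm{ind}\,T=\mathrm{ind}_+G+\mathrm{ind}_-G,$$

where $\mathrm{ind}_\pm$ is the index of the compression to $\pm x>0$.

The mirror exchanges the two sides, and $\Theta G\Theta=W^{-1}G$. A shift by $\tau$ steps on a half-line has index $\pm\tau$, so $\mathrm{ind}_-G=\mathrm{ind}_+G\pm\tau$. Therefore $\mathrm{ind}\,T\equiv\tau\pmod2$, which proves (a).

*Plain edges.* The two edges are related by $\Theta$, so one half-plane suffices. The explicit region in (b) follows from Eq. (12).

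For rational flux, use the Landau gauge and number the columns $k=1,2,\dots$. The off-diagonal blocks of $H$ become a half-line chain and its adjoint. The chain has hoppings $\gamma,1,\gamma,\dots$ and diagonal entries

$$V_k=\begin{cases}z_k+\gamma/z_k,&k\text{ odd},\\ \gamma z_k+1/z_k,&k\text{ even},\end{cases}\qquad z_k=ze^{ik\phi},\quad|z|=1 .$$

With a bulk gap this chain is Fredholm. It is also complex symmetric, so it is invertible unless it has a decaying solution with $\psi_0=0$.

Let $2K$ be a period of the chain. Decaying solutions are unique up to scale because the Wronskian is constant, so such a solution also has $\psi_{2K}=0$. The determinant $P(z)$ of the first $2K-1$ sites must then vanish, as in Ref. [13]. Here $Q=z^{2K-1}P$ is a polynomial of degree $2K-1$ in $z^2$.

We locate its roots for small $\gamma$. Let $\gamma\to0$ with either $z^2/\gamma$ or $\gamma z^2$ fixed. In both limits, $P/z$ has the same limit as

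$$(V_1/z)\prod_{j=1}^{K-1}(V_{2j}V_{2j+1}-1).$$

By Hurwitz's theorem, the $2K-1$ roots are asymptotic to

$$z^2\sim-\gamma e^{-2i\phi},\qquad z^2\sim\frac{\gamma\,e^{-i(4j+1)\phi}}{1-e^{i\phi}},\qquad z^2\sim\frac{(1-e^{i\phi})\,e^{-i(4j+1)\phi}}{\gamma}.$$

Two of these can be mirror images in the unit circle, for arbitrarily small $\gamma$, only if $|1-e^{i\phi}|=1$ or $e^{i(4l-1)\phi}=-1$ for an integer $l$. Either condition makes $\phi/\pi$ a ratio of odd integers.

At all other rational fluxes, the resultant of $Q$ with its conjugate-reciprocal polynomial is thus a nonzero polynomial in $\gamma$. A root on the unit circle makes this resultant vanish, so such a root occurs for only finitely many $\gamma$. These fluxes are dense, and openness was shown in Sec. II. This proves (b).

*Counting the modes.* Let $\psi$ vanish on the corner sites. Let $\psi_1$, $\psi_2$ and $h_1$ be the restrictions of $\psi$ and $H\psi$ to the first and second columns at an edge, and put $n_i=\|\psi_i\|^2$.

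Since $\|Y_1\psi_1\|=\|\psi_1\|$, we have $(1-\gamma)\|\psi_1\|\le\gamma_0\|\psi_2\|+\|h_1\|$. Using $\gamma_0/(1-\gamma)<1/\sqrt3$ and $1-\gamma>1/2$ gives

$$n_1-n_2/3\le4\|h_1\|\|\psi_1\| .$$

The horizontal part of $U$ in Eq. (11) is at least $-0.27$ on the first column, $0.14$ on the second, and $\epsilon_0$ on the interior columns. Furthermore,

$$0.14\,n_2-0.27\,n_1\ge0.03(n_1+n_2)-0.3(n_1-n_2/3).$$

Treating the vertical part in the same way gives

$$\langle\psi,U\psi\rangle\ge2\epsilon_0\|\psi\|^2-3\|H\psi\|\|\psi\| .$$

With Eq. (11), this yields $\|H\psi\|\ge\Delta_0\|\psi\|$. By the min-max principle, the window contains at most one state per corner.

The edges of the quarter plane are therefore gapped, and (a) supplies exactly one ZECM. On a large rectangle, truncated copies of the four corner modes give four exponentially small levels. This proves (c).

*Measurement.* We use the pumping protocol of Ref. [6]. Drive one site $c$ at zero detuning with amplitude $\mathcal P$, and let all resonators decay at rate $\kappa$. The steady-state amplitudes are $-\mathcal P(H-i\kappa/2)^{-1}|c\rangle$.

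Chiral symmetry makes the local spectral measure $\mu_c$ even. The photon number $n_c$ on the driven site therefore satisfies

$$I_c\equiv\frac{\kappa\sqrt{n_c}}{2|\mathcal P|}=\int\frac{\kappa^2\,d\mu_c(\varepsilon)}{\kappa^2+4\varepsilon^2},\qquad 0\le I_c-w_c\le\frac{\kappa^2}{\kappa^2+4\Delta'^2}. \tag{18}$$

Here $w_c$ is the weight of the zero modes on $c$, and $\Delta'$ is the distance from zero to the rest of the spectrum.

In case (c), the ZECM cannot vanish on the corner site, so $I_c$ has a positive limit as $\kappa\to0$. Equation (11) also gives $\langle\psi,U\psi\rangle\le0$ for this mode. Since $U\ge\gamma_*-2\gamma^2/\gamma_*-\gamma_*|c\rangle\langle c|$, we obtain the flux-independent bound

$$I_c\ge w_c\ge1-2\gamma^2/\gamma_*^2 .$$

The invariant can also be measured without a 2D lattice. The rows $\ell\ge0$ of Eq. (1) at $\theta=\phi/4$ define a chain with four resonators per value of $\ell$ and real couplings. It has exactly one zero mode, with $\psi_0\propto e(\phi/4)$. The product of its block with the adjoint is a compression of $\mathcal D_\theta\mathcal D_\theta^\dagger$, so $\Delta'\ge\Delta$. Pump the two end sites $A_0$ and $D_0$ in turn with equal strength. For sufficiently small $\kappa$, Eqs. (6) and (18) give

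$$\nu=\mathrm{sgn}(n_{A_0}-n_{D_0}).$$

This test needs no empirical concentration threshold.

## V. Conclusion and outlook

The bulk of the 2D SSH lattice is in the HOTI phase at every nonzero flux exactly when $\gamma<\sqrt2-1$. It is gapped and trivial at every nonzero flux exactly when $\gamma>\sqrt2+1$. Between these values the phase diagram contains infinitely many transitions, and HOTI phases occur on both sides of $\gamma=1$.

Several points remain open. Infinitely many gap closings are proved for every $\gamma$ in the intermediate range, but infinite alternation of $\nu$ is proved only for a residual set of $\gamma$. Outside the explicit regions in (b) and (c), plain edges are shown to be gapped only generically. Outside (c), we determine the parity of the number of ZECMs rather than the number itself. We also have no lower bound on the gaps of the phases that accumulate at $\pi/2$, and resolving them may require large lattices and low loss. The re-entrant phase at $\phi=2\pi/5$ is the simplest one to look for in a circuit QED simulator.
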